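# On the $L^2$ modulus of continuity of Brownian Riesz potentials for all exponents and dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fluctuations of the $L^2$ modulus of continuity of Brownian Riesz potentials in every dimension, for every exponent at which the centered modulus exists. On the line, the range $3/4<\gamma<1$ of Deya, Nualart and Tindel becomes $-3/2<\gamma<7/4$, with a phase transition at $3/4$. In the plane, the renormalized modulus of local time has a Gaussian limit at the scale $h\sqrt{\log(1/h)}$. Both results follow from two theorems on arbitrary positive definite self-interactions: a necessary and sufficient condition for renormalizability, and a necessary and sufficient condition for convergence to a time-changed independent Brownian motion.

## 1. Introduction

Let $B=\{B_t;\,0\le t\le1\}$ be a standard Brownian motion in $\mathbb R^d$, with augmented filtration $(\mathcal F_t)$, and let $W$ be an independent linear Brownian motion. For $d=1$, write $L_t(x)$ for the local time of $B$ and $\alpha_t=\frac12\int L_t(x)^2dx$ for its self-intersection local time. Chen, Li, Marcus and Rosen [4] showed that $\int(L_t(x+h)-L_t(x))^2dx$, centered and divided by $h^{3/2}$, converges in law to a multiple of $W_{\alpha_t}$. Proofs by stochastic calculus appear in [7, 11], and nonquadratic functionals are treated in [2, 3]. Deya, Nualart and Tindel [6] considered the Hamiltonian
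$$
H^{h,\gamma}_t=\int_{\mathbb R}\Big[\int_0^t\big(|B_v+x+h|^{-\gamma}-|B_v+x|^{-\gamma}\big)dv\Big]^2dx .
$$
For $3/4<\gamma<1$, they proved that $h^{2\gamma-7/2}(H^{h,\gamma}-\mathbf EH^{h,\gamma})$ converges in law to a multiple of $W_\alpha$ in $\mathcal C=\mathcal C([0,1];\mathbb R)$.

We address three questions raised by this result. Below, $Y^n\Rightarrow Y$ denotes stable convergence in $\mathcal C$, that is, convergence in law of $(B,Y^n)$ to $(B,Y)$.

**(1)** *What happens for the other exponents and dimensions?* For $\beta\in\mathbb R$ and $h>0$, set
$$
\ell_t(\xi)=\int_0^te^{i\xi\cdot B_u}du,\qquad \rho_h(d\xi)=\frac{4\sin^2(h\xi_1/2)}{(2\pi)^d}\,|\xi|^{\beta-d}\,d\xi .
$$
By Plancherel's formula, $H^h_t=\int|\ell_t|^2d\rho_h$ is the squared $L^2$ modulus, in the first coordinate direction, of $(-\Delta)^{(\beta-d)/4}$ applied to the occupation measure. The value $\beta=d$ corresponds to local time. For $d=1$, $0<\gamma<1$ and $\beta=2\gamma-1$, one has $H^{h,\gamma}=c_\gamma^2H^h$, where $c_\gamma|\xi|^{\gamma-1}$ is the Fourier transform of $|x|^{-\gamma}$. We define the centered Hamiltonian by
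$$
X^h_t=\lim_{j\to\infty}\int_{1/j\le|\xi|\le j}\big(|\ell_t(\xi)|^2-\mathbf E|\ell_t(\xi)|^2\big)\rho_h(d\xi).\tag{1.1}
$$
It equals $H^h_t-\mathbf EH^h_t$ when the mean is finite, which is the case for $|\beta|<2$.

**Theorem 1.1.** *Let $d\ge1$ and $b=\min(d/2,1)$. If $-4<\beta<b+2$, the limit (1.1) exists in $L^p(\Omega;\mathcal C)$ for all $p<\infty$. For any other $\beta$ and any $t>0$, no deterministic centering makes the truncated integrals tight. As $h\to0$, the following holds.*

*(i) If $-4<\beta<b$, then $h^{-2}X^h$ converges in every $L^p(\Omega;\mathcal C)$ to a nonzero functional of $B$, which is self-similar of index $1-\beta/2$.*

*(ii) If $b\le\beta<b+2$, set*
$$
a(h)=h^{2+b-\beta}\,[\log(1/h)]^{k/2},\qquad k=\mathbf 1_{\{\beta=b\}}+\mathbf 1_{\{d=2\}} .
$$
*Then, with convergence of all moments,*
$$
\frac{X^h}{a(h)}\Rightarrow\sigma W_\alpha\quad\text{if }d=1,\qquad\qquad\frac{X^h}{a(h)}\Rightarrow\sigma W\quad\text{if }d\ge2 .
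$$
*The constant $\sigma\in(0,\infty)$ is given in Proposition 4.1.*

For $d=1$, in terms of $\gamma=(\beta+1)/2$, this reads:

| Range | Normalization | Limit |
|---|---|---|
| $-3/2<\gamma<3/4$ | $h^2$ | a functional of $B$ |
| $\gamma=3/4$ | $h^2\sqrt{\log(1/h)}$ | $(8/\sqrt\pi)\,W_\alpha$ |
| $3/4<\gamma<7/4$ | $h^{7/2-2\gamma}$ | $\sigma W_\alpha$ |

The limit in the first line is not distributed as a multiple of $W_\alpha$, since the latter has self-similarity index $3/4$. Thus the limit $W_\alpha$ occurs exactly for $3/4\le\gamma<7/4$.

**(2)** *What is the limit for planar local time?* When $d=\beta=2$, $X^h_t$ is the centered version of
$$
\int_{[0,t]^2}(2\delta_0-\delta_{he_1}-\delta_{-he_1})(B_v-B_u)\,du\,dv .
$$
It is shown in [6] that each even chaos projection of this quantity is asymptotically Gaussian at the scale $h$, and that the limiting variances are not summable. The behavior of $X^h$ itself is left open there, and a noncentral limit is suggested. The limit is in fact Gaussian.

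**Theorem 1.2.** *If $d=\beta=2$, then as $h\to0$,*
$$
\frac{X^h}{h\sqrt{\log(1/h)}}\Rightarrow\frac{8\sqrt{\log2}}{\pi}\,W .
$$

**(3)** *Which interactions lead to limits of this kind?* Call *spectral measure* any symmetric nonnegative Radon measure $\rho$ on $\mathbb R^d\setminus\{0\}$. If $\rho$ has compact support in this set, let
$$
X_t(\rho)=\int\big(|\ell_t|^2-\mathbf E|\ell_t|^2\big)d\rho .
$$
This is the centered value of $\int_{[0,t]^2}f(B_v-B_u)\,du\,dv$, where the positive definite function $f$ is the Fourier transform of $\rho$. Put
$$
q(\xi)=\frac1{1+|\xi|^2},\qquad \xi^\circ=\frac\xi{|\xi|},\qquad\nu_\rho(d\xi)=|\xi|^2q(\xi)^2\rho(d\xi).
$$
Let $m_\rho$ be the image of $(\xi^\circ\cdot\eta^\circ)^2\nu_\rho(d\xi)\nu_\rho(d\eta)$ under $(\xi,\eta)\mapsto\xi+\eta$, and set
$$
\mathcal N(\rho)^2=\int q\,dm_\rho .
$$
We write $\rho^j$ for the restriction of $\rho$ to $\{1/j\le|\xi|\le j\}$, and $\mathcal B(z,R)$ for closed balls.

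**Theorem 1.3.** *If $\mathcal N(\rho)<\infty$, then $X(\rho^j)$ converges in every $L^p(\Omega;\mathcal C)$ to a process $X(\rho)$. For $p\ge2$,*
$$
\|X_t(\rho)\|_2\ge\frac{t^3}{32}\,\mathcal N(\rho),\qquad\|X_t(\rho)-X_s(\rho)\|_p\le C_{p,d}\,\mathcal N(\rho)\,|t-s|^{1/2}.\tag{1.2}
$$
*If $\mathcal N(\rho)=\infty$, then for every $t>0$ and all constants $c_j$, the sequence $X_t(\rho^j)-c_j$ is not tight.*

**Theorem 1.4.** *Let $\rho_n$ be spectral measures with $\mathcal N(\rho_n)=1$. Suppose that $m_{\rho_n}\to m$ vaguely on $\mathbb R^d$, as is always true along a subsequence. The following are equivalent.*

*(a) $\varepsilon_n:=\sup_{z}\nu_{\rho_n}(\mathcal B(z,1))\to0$.*

*(b) $X(\rho_n)\Rightarrow W_A$ for some continuous nondecreasing $\mathcal F_1$-measurable process $A$ with $A_0=0$.*

*In that case all moments converge, and*
$$
A_t=32\int|\ell_t|^2dm+128\Big(1-\int q\,dm\Big)t.\tag{1.3}
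$$

Theorem 1.3 extends Varadhan's renormalization [12]. For the kernels $|x|^{-s}$, renormalization was carried out by Chen and Rosen [5]. Gaussian limits for mollified self-intersection local times are due to Yor [14] for $d=3$ and to Calais and Yor [1] for $d\ge4$. Their derivatives were studied by Markowsky [10] and by Xu and Yu [13]. Those results concern specific kernels. In (1.3), the Gaussian limits and the mixture $W_\alpha$ appear as the two extreme cases $m=0$ and $\int q\,dm=1$ of a single formula.

Our method follows [6, 7] in combining a Clark–Ocone type representation, backward Itô integrals and a martingale limit theorem, and the use of Fourier variables comes from [6]. We add two ingredients. First, the squared integrand of the backward integral is positive definite, so that the variance controls all moments. Second, a conditioning argument exploits oscillations in the bracket. It replaces pointwise estimates on the kernel and also gives the necessity of (a).

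Section 2 proves Theorem 1.3, Section 3 proves Theorem 1.4, and Section 4 deduces Theorems 1.1 and 1.2. A lemma on oscillating martingales is proved in the Appendix. Constants $c,C$ may depend on $d$, on $\beta$ and on their subscripts.

## 2. Renormalization of general Hamiltonians

### 2.1. Preliminaries

**Notation 2.1.** For symmetric nonnegative measures $\nu,\nu'$, set
$$
\mathcal E(\nu,\nu')=\iint q(\xi+\eta)\,\nu(d\xi)\nu'(d\eta),\qquad\mathcal E(\nu)=\mathcal E(\nu,\nu).
$$
If $\nu=\nu_\rho$ is finite and $\theta$ is real, bounded and even, set
$$
G[\theta](x)=\int\xi^\circ\otimes\xi^\circ\,\theta(\xi)e^{i\xi\cdot x}\nu(d\xi),\qquad G=G[1].
$$
These are real symmetric matrices, and $|\cdot|$ denotes their Hilbert–Schmidt norm. For $0\le a\le1$, let
$$
\phi_a(\xi)=\int_0^ae^{-u|\xi|^2/2}du,\qquad\psi_a=\phi_a/q .
$$
Finally, $B^r_s=B_r-B_{r-s}$, $0\le s\le r$, is the Brownian motion reversed at time $r$.

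The function $a\mapsto\psi_a(\xi)$ is concave and increasing, and $a\le\psi_a\le3$. As $|\xi|\to\infty$, $\psi_a(\xi)\to2$ uniformly for $a$ bounded away from $0$.

**Lemma 2.2.** *The functionals $\mathcal N$ and $\mathcal E^{1/2}$ are monotone and subadditive, and $\mathcal E(\nu,\nu')^2\le\mathcal E(\nu)\mathcal E(\nu')$. For $\nu=\nu_\rho$ and all $z\in\mathbb R^d$,*
$$
\mathcal N(\rho)^2\le\mathcal E(\nu)\le d\,\mathcal N(\rho)^2,\qquad\nu(\mathcal B(z,1))^2\le5\,\mathcal E(\nu),\qquad m_\rho(\mathcal B(z,1))\le2\,\mathcal N(\rho)^2 .
$$

*Proof.* Monotonicity and the bound $\mathcal N^2\le\mathcal E$ are clear. For the rest we may assume that the measures are finite, by monotone convergence. The function $q$ is the characteristic function of a probability density $g$, namely that of Brownian motion at an independent exponential time of mean $2$. Moreover,
$$
|G(x)|^2=\int e^{iz\cdot x}m_\rho(dz).\tag{2.1}
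$$
Hence $\mathcal N(\rho)^2=\int|G|^2g$ and $\mathcal E(\nu)=\int(\operatorname{tr}G)^2g$. This gives subadditivity, the Cauchy–Schwarz inequality and $\mathcal E\le d\,\mathcal N^2$.

The bound on $\nu$ follows by restricting $\mathcal E(\nu)$ to $\mathcal B(z,1)\times\mathcal B(-z,1)$. The bound on $m_\rho$ follows from
$$
\int q(y-z)\,m_\rho(dy)=\int e^{-iz\cdot x}|G(x)|^2g(x)\,dx\le\mathcal N(\rho)^2 .\qquad\square
$$

### 2.2. A double integral representation

In this subsection $\rho$ has compact support and $\nu=\nu_\rho$.

**Lemma 2.3.** *We have*
$$
X_t(\rho)=-2\int_0^tQ_{t,r}\cdot dB_r,\qquad Q_{t,r}=\int_0^rG[\psi_{t-r}\psi_{r-s}](B^r_s)\,dB^r_s .
$$

*Proof.* Itô's formula for $s\mapsto\phi_{a-s}(\xi)e^{i\xi\cdot B_s}$ gives
$$
\int_0^ae^{i\xi\cdot B_s}ds=\phi_a(\xi)+i\int_0^a\phi_{a-s}(\xi)e^{i\xi\cdot B_s}\,\xi\cdot dB_s.\tag{2.2}
$$
Apply this to the inner integral in $|\ell_t|^2=2\operatorname{Re}\int_0^tdu\int_u^te^{i\xi\cdot(B_v-B_u)}dv$. The stochastic Fubini theorem yields
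$$
|\ell_t|^2-\mathbf E|\ell_t|^2=2\operatorname{Re}\Big[i\int_0^t\phi_{t-r}(\xi)\Big(\int_0^re^{i\xi\cdot B^r_s}ds\Big)\xi\cdot dB_r\Big].
$$
Now apply (2.2) to $B^r$. The term $\phi_r(\xi)$ does not contribute to the real part, and it remains to integrate against $\rho$. The computation also exhibits a continuous adapted version of $r\mapsto Q_{t,r}$. $\square$

**Lemma 2.4.** *Let $\theta_s$ be real even functions, jointly measurable in $(s,\xi)$, with $|\theta_s|\le\bar\theta$ for a bounded even $\bar\theta$. Then for $r\le1$ and $p\ge1$,*
$$
\Big\|\int_0^r|G[\theta_s](B_s)|^2ds\Big\|_p+\Big\|\int_0^rG[\theta_s](B_s)\,dB_s\Big\|_{2p}^2\le C_p\,\mathcal E(\bar\theta\nu).
$$

*Proof.* For all $x\in\mathbb R^d$ and $a\ge0$,
$$
\mathbf E\,|G[\theta_s](x+B_a)|^2\le\iint|\theta_s(\xi)\theta_s(\eta)|\,e^{-a|\xi+\eta|^2/2}\nu(d\xi)\nu(d\eta).\tag{2.3}
$$
Since $\phi_1\le3q$, the Markov property gives, for every $u\le r$,
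$$
\mathbf E\Big[\int_u^r|G[\theta_s](B_s)|^2ds\,\Big|\,\mathcal F_u\Big]\le3\,\mathcal E(\bar\theta\nu).
$$
We use the classical argument of Kac and Khasminskii: order the time variables and condition successively. This bounds the $k$th moment of the time integral by $k!\,(3\mathcal E(\bar\theta\nu))^k$. The Burkholder–Davis–Gundy inequality then bounds the stochastic integral. $\square$

### 2.3. Moment estimates and tightness

*Proof of Theorem 1.3.* Assume first that $\rho$ has compact support. Lemmas 2.2 and 2.4 give $\|Q_{t,r}\|_p\le C_p\mathcal N(\rho)$. For $r<s<t$, concavity gives
$$
0\le\psi_{t-r}-\psi_{s-r}\le3\min\Big(1,\frac{t-s}{s-r}\Big).
$$
Hence $\|Q_{t,r}-Q_{s,r}\|_p\le C_p\mathcal N(\rho)\min(1,\frac{t-s}{s-r})$. By the Burkholder–Davis–Gundy and Minkowski inequalities,
$$
\|X_t(\rho)-X_s(\rho)\|_p^2\le C_p\,\mathcal N(\rho)^2\Big[t-s+\int_0^\infty\min\Big(1,\frac{t-s}a\Big)^2da\Big].
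$$
The bracket equals $3(t-s)$, which proves the upper bound in (1.2). Kolmogorov's criterion then yields
$$
\Big\|\sup_{t\le1}|X_t(\rho)|\Big\|_p\le C_p\,\mathcal N(\rho).\tag{2.4}
$$

Let $\rho'$ be another spectral measure with compact support. By two applications of the Itô isometry, $\mathbf E[X_t(\rho)X_t(\rho')]$ equals
$$
4\int_0^tdr\int_0^rds\iint(\xi^\circ\cdot\eta^\circ)^2(\psi_{t-r}\psi_{r-s})(\xi)\,(\psi_{t-r}\psi_{r-s})(\eta)\,e^{-s|\xi+\eta|^2/2}\nu_\rho(d\xi)\nu_{\rho'}(d\eta).
$$
The integrand is nonnegative. Keeping only $s\le t/4$ and $t/2\le r\le3t/4$, and using $\psi_a\ge a$, we get
$$
\mathbf E[X_t(\rho)X_t(\rho')]\ge4(t/4)^6\iint(\xi^\circ\cdot\eta^\circ)^2q(\xi+\eta)\,\nu_\rho(d\xi)\nu_{\rho'}(d\eta).\tag{2.5}
$$
Taking $\rho'=\rho$ proves the lower bound in (1.2).

If $\rho$ is general and $\mathcal N(\rho)<\infty$, then $\mathcal N(\rho-\rho^j)\to0$ by dominated convergence. By (2.4), the sequence $X(\rho^j)$ is Cauchy, and all the bounds pass to the limit.

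If $\mathcal N(\rho)=\infty$, let $Z_j$ be the difference of two independent copies of $X_t(\rho^j)$. Then $\|Z_j\|_2\to\infty$ and $\|Z_j\|_4\le C_t\|Z_j\|_2$. By the Paley–Zygmund inequality, $(Z_j)$ is not tight. Hence neither is $(X_t(\rho^j)-c_j)$. $\square$

The map $\rho\mapsto X(\rho)$ is additive, and (2.4) holds whenever $\mathcal N(\rho)<\infty$. So any cutoff $\chi_j\rho$, with $\chi_j$ even, $0\le\chi_j\le1$ and $\chi_j\to1$, gives the same limit. This includes heat kernel mollification. Also, (1.2) shows that $\{X(\rho);\ \mathcal N(\rho)\le1\}$ is tight in $\mathcal C$.

## 3. Limit theorem for general Hamiltonians

This section proves Theorem 1.4.

### 3.1. Reduction to a martingale

Choose $j_n$ with $\mathcal N(\rho_n-\rho_n^{j_n})\to0$, and replace $\rho_n$ by $\rho_n^{j_n}/\mathcal N(\rho_n^{j_n})$. By (2.4) and Lemma 2.2, this affects neither (a), (b) nor $m$. We may therefore assume that each $\rho_n$ has compact support.

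Write $\nu_n,m_n,G_n$ for the associated objects. Lemma 2.2 gives $\mathcal E(\nu_n)\le d$ and $\varepsilon_n\le\sqrt{5d}$. Define
$$
N^n_r=\int_0^rG_n(B^r_s)\,dB^r_s,\qquad M^n_t=\int_0^tN^n_r\cdot dB_r,
$$
$$
D^n_r=|N^n_r|^2-\int_0^r|G_n(B^r_s)|^2ds,\qquad S^n_t=\int_0^tdr\int_0^r|G_n(B^r_s)|^2ds .
$$
As with $Q$, Itô's formula provides a continuous adapted version of $N^n$. By Lemma 2.4, these four quantities are bounded in every $L^p$, uniformly in $n$ and in time. Moreover,
$$
\langle M^n,B\rangle_t=\int_0^tN^n_r\,dr,\qquad\langle M^n\rangle_t=S^n_t+\int_0^tD^n_r\,dr.\tag{3.1}
$$

Both directions of the proof use the following condition, which is weaker than (a):
$$
\nu_n(\mathcal B(0,R))\to0\quad\text{for every }R.\tag{L}
$$
Let $\theta\ge0$ be bounded, even and vanishing at infinity. Splitting at $|\xi|=R$ and using Lemma 2.2, we see that (L) implies
$$
\mathcal E(\theta\nu_n)\to0,\qquad\mathcal E(\theta\nu_n,\nu_n)\to0.\tag{3.2}
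$$

**Proposition 3.1.** *Under (L), $X_t(\rho_n)+8M^n_t\to0$ in $L^2$ for every $t$.*

*Proof.* Fix $0<r<t$ and $0<\epsilon<r/2$. The difference $Q_{t,r}-4N^n_r$ is the backward integral associated with $\theta_s=\psi_{t-r}\psi_{r-s}-4$, and $|\theta_s|\le5$. The function $\bar\theta=\sup_{s\le r-\epsilon}|\theta_s|$ vanishes at infinity. For $s\ge r-\epsilon$ we use $e^{-s|z|^2/2}\le C_rq(z)$. Then (2.3) gives
$$
\mathbf E|Q_{t,r}-4N^n_r|^2\le3\,\mathcal E(\bar\theta\nu_n)+C_r\epsilon .
$$
By (3.2), the left side tends to $0$. It is also uniformly bounded, so the claim follows from Lemma 2.3 and dominated convergence in $r$. $\square$

### 3.2. Analysis of the brackets

**Proposition 3.2.** *The process $A$ defined by (1.3) is continuous, and $64S^n_t\to A_t$ in $L^2$ for every $t$. This requires neither (a) nor (L).*

*Proof.* We have $\mathbf E|\ell_t|^2=2q\int_0^t\psi_a\,da$. This is at most $6q$, and it is equivalent to $4tq$ at infinity.

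Since $\int q\,dm\le1$, the restriction of $m$ to $\mathbb R^d\setminus\{0\}$ has finite $\mathcal N$. Theorem 1.3 and monotone convergence then show that $t\mapsto\int|\ell_t|^2dm$ is continuous.

By (2.1), $S^n_t=\frac12\int|\ell_t|^2dm_n$. Let $\chi_R$ be continuous and even, with $\mathbf 1_{\mathcal B(0,R)}\le\chi_R\le\mathbf 1_{\mathcal B(0,2R)}$. Let $n\to\infty$ and then $R\to\infty$. Vague convergence and $\int q\,dm_n=1$ give
$$
\int\chi_R|\ell_t|^2dm_n\to\int|\ell_t|^2dm\ \text{ in }L^1,\qquad\mathbf E\int(1-\chi_R)|\ell_t|^2dm_n\to4t\Big(1-\int q\,dm\Big).
$$

By Theorem 1.3, the variance of $\int(1-\chi_R)|\ell_t|^2dm_n$ is at most $C\mathcal E(\lambda)$, where $\lambda=q\mathbf 1_{\{|z|\ge R\}}m_n$. This measure has mass at most $1$. By Lemma 2.2, it gives mass at most $2R^{-2}$ to each unit ball. Splitting the integral $\mathcal E(\lambda)$ at $|\xi+\eta|=K$ yields
$$
\mathcal E(\lambda)\le K^{-2}+C_KR^{-2}\qquad(K\ge1).
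$$
So this variance tends to $0$ as $R\to\infty$, uniformly in $n$. We obtain convergence in $L^1$, and the moment bounds upgrade it to $L^2$. $\square$

For the other terms in (3.1), fix $r>0$ and set, for $s\le r$,
$$
\zeta_s(\xi)=\int_0^se^{i\xi\cdot B^r_u}\,\xi^\circ\cdot dB^r_u,\qquad J(\xi,\eta)=\zeta_r(\xi)\zeta_r(\eta)-(\xi^\circ\cdot\eta^\circ)\int_0^re^{i(\xi+\eta)\cdot B^r_s}ds.\tag{3.3}
$$
These variables are $\mathcal F_r$-measurable, and $\|\zeta_r(\xi)\|_2\le1$. For $\delta>0$, define
$$
P^n_\delta(d\xi,d\eta)=e^{-\delta|\xi+\eta|^2/2}\nu_n(d\xi)\nu_n(d\eta),\qquad U^n_\delta=\iint(\xi^\circ\cdot\eta^\circ)J(\xi,\eta)\,dP^n_\delta .
$$
The measure $P^n_\delta$ has mass at most $C_\delta$, and $U^n_\delta$ is real.

**Lemma 3.3.** *Assume (L). Then in $L^2$, uniformly for $\delta\in(0,1-r]$ bounded away from $0$,*
$$
\mathbf E[N^n_{r+\delta}\,|\,\mathcal F_r]\to0,\qquad\mathbf E[D^n_{r+\delta}\,|\,\mathcal F_r]-U^n_\delta\to0 .
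$$

*Proof.* Put $\hat B=B^{r+\delta}$ and $V=\hat B_\delta$. The path $(\hat B_s)_{s\le\delta}$ is independent of $\mathcal F_r$, and $\hat B_{\delta+s}=V+B^r_s$. Hence $N^n_{r+\delta}=N'+F$, with
$$
N'=\int_0^\delta G_n(\hat B_s)\,d\hat B_s,\qquad F=\int\xi^\circ e^{i\xi\cdot V}\zeta_r(\xi)\,\nu_n(d\xi).
$$
It follows that
$$
\big\|\mathbf E[N^n_{r+\delta}|\mathcal F_r]\big\|_2\le\int e^{-\delta|\xi|^2/2}\nu_n(d\xi).
$$
This tends to $0$ by (L) and the boundedness of $\varepsilon_n$.

Next, expanding the square gives
$$
D^n_{r+\delta}=\Big(|N'|^2-\int_0^\delta|G_n(\hat B_s)|^2ds\Big)+2N'\cdot F+\iint(\xi^\circ\cdot\eta^\circ)e^{i(\xi+\eta)\cdot V}J(\xi,\eta)\,\nu_n(d\xi)\nu_n(d\eta).
$$
Given $\mathcal F_r$, the first term has mean $0$ and the last has mean $U^n_\delta$. The middle term has conditional mean
$$
2\int\zeta_r(\xi)\,\xi^\circ\cdot\mathbf E[N'e^{i\xi\cdot V}]\,\nu_n(d\xi).\tag{3.4}
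$$
To estimate it, use the representation
$$
e^{i\xi\cdot V}=e^{-\delta|\xi|^2/2}+i\int_0^\delta e^{-(\delta-s)|\xi|^2/2}e^{i\xi\cdot\hat B_s}\,\xi\cdot d\hat B_s .
$$
The Itô isometry gives
$$
\big|\mathbf E[N'e^{i\xi\cdot V}]\big|\le|\xi|\int\nu_n(d\eta)\int_0^\delta e^{-(\delta-s)|\xi|^2/2-s|\xi+\eta|^2/2}ds\le C_\delta\,|\xi|q(\xi)\int q(\xi+\eta)\,\nu_n(d\eta).
$$
For the last step, split the time integral at $\delta/2$. On each half, one exponential factor is at most $C_\delta q$ and the other integrates to at most $3q$.

Thus (3.4) has $L^2$ norm at most $C_\delta\,\mathcal E(|\xi|q\,\nu_n,\nu_n)$, which tends to $0$ by (3.2). The constants $C_\delta$ stay bounded when $\delta$ stays away from $0$. $\square$

### 3.3. Sufficiency of condition (a)

Assume (a). Let $p_n$ be the common marginal of $P^n_\delta$. It has mass at most $C_\delta$, and $p_n\le C_\delta\varepsilon_n\nu_n$. With the function $\omega$ of Lemma A.1, part (ii) of that lemma gives, for every $R$,
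$$
\mathbf E(U^n_\delta)^2\le4\iint\omega(|\eta+\eta'|)\,p_n(d\eta)p_n(d\eta')\le C_\delta\,\omega(R)+C_{\delta,R}\,\varepsilon_n^2 .
$$
Hence $U^n_\delta\to0$ in $L^2$. By Lemma 3.3 and bounded convergence,
$$
\mathbf E\Big(\int_0^tD^n_r\,dr\Big)^2=2\iint_{0<r<r'<t}\mathbf E\big[D^n_r\,\mathbf E[D^n_{r'}|\mathcal F_r]\big]\,dr\,dr'\to0 .
$$
The same argument applies to $\int_0^tN^n_r\,dr$. In view of (3.1) and Proposition 3.2, we have $\langle M^n,B\rangle_t\to0$ and $\langle M^n\rangle_t\to A_t/64$ in $L^2$.

We now use the following case of [8, Theorem IX.7.3]. Let $M^n$ be continuous square integrable martingales in the filtration of $B$, starting at $0$. Suppose that $\langle M^n,B\rangle_t\to0$ and $\langle M^n\rangle_t\to\Gamma_t$ in probability for each $t$, with $\Gamma$ continuous. Then $M^n\Rightarrow W_\Gamma$.

It follows that $-8M^n\Rightarrow W_A$. Proposition 3.1 and the tightness of $X(\rho_n)$ give $X(\rho_n)\Rightarrow W_A$. Moments converge by (2.4). $\square$

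### 3.4. Necessity of condition (a)

Assume (b), with an arbitrary clock $A$ as in that statement.

*Step 1: Condition (L) holds.* Let $\rho'=\sum_{k=1}^d(\delta_{e_k}+\delta_{-e_k})$. Stable convergence and uniform integrability give
$$
\mathbf E[X_1(\rho_n)X_1(\rho')]\to\mathbf E[W_{A_1}X_1(\rho')]=0 .
$$
By (2.5), the left side is at least $c\int q\,d\nu_n$. This proves (L).

*Step 2: The integrals $\int_0^tD^n_r\,dr$ converge in $L^2$.* For a partition $(t_j)$ of $[0,t]$, let $V_n=\sum_j(M^n_{t_{j+1}}-M^n_{t_j})^2$. Since $N^n_r$ is bounded in $L^4$, the quantity $\mathbf E(V_n-\langle M^n\rangle_t)^2$ is at most $C$ times the mesh, uniformly in $n$.

By Proposition 3.1 and (b), $64V_n-A_t$ converges in law to
$$
\sum_j\big(W_{A_{t_{j+1}}}-W_{A_{t_j}}\big)^2-A_t .
$$
This variable tends to $0$ in probability with the mesh, because $A$ is continuous. Therefore $64\langle M^n\rangle_t\to A_t$ in probability, and hence in $L^2$. The claim follows from (3.1) and Proposition 3.2.

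*Step 3: A weakly null sequence.* Suppose that (a) fails. Along a subsequence, $\nu_n(\mathcal B(z_n,1))\ge c>0$ for some points $z_n$, and $|z_n|\to\infty$ by (L). Take $r=1/2$ in (3.3) and set
$$
T_n=-J(z_n,-z_n)=|\zeta_r(z_n)|^2-r .
$$
By Lemma A.1(ii), $(T_n)$ is bounded in $L^2$, and $\mathbf E[T_nT_k]\to0$ as $n\to\infty$ for each fixed $k$. So $T_n\to0$ weakly in $L^2$. Step 2 then gives $\mathbf E[T_n\int_{3/4}^1D^n_s\,ds]\to0$. Since $T_n$ is $\mathcal F_{1/2}$-measurable, Lemma 3.3 yields
$$
\int_{1/4}^{1/2}\mathbf E[T_nU^n_\delta]\,d\delta\to0.\tag{3.5}
$$

*Step 4: Contradiction.* Let $\delta\in[1/4,1/2]$, and let $\Lambda$ be as in Lemma A.1. The measure $P^n_\delta$ is invariant under the exchange of $\xi$ and $\eta$, and under $(\xi,\eta)\mapsto(-\xi,-\eta)$. Changing the signs of all four arguments conjugates $\Lambda$. Lemma A.1(ii) therefore gives
$$
\mathbf E[T_nU^n_\delta]=4\operatorname{Re}\iint I_n\,dP^n_\delta,\qquad I_n(\xi,\eta)=-(\xi^\circ\cdot\eta^\circ)\,\Lambda(\xi,\eta;-z_n,z_n).
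$$

For $R\ge1$, let $E_R=\mathcal B(z_n,R)\times\mathcal B(-z_n,R)$. Uniformly on $E_R$, the products $\xi^\circ\cdot\eta^\circ$, $\eta^\circ\cdot z_n^\circ$ and $\xi^\circ\cdot(-z_n)^\circ$ all tend to $-1$. By Lemma A.1(iii), uniformly on $E_R$,
$$
I_n(\xi,\eta)=\int_0^{1/2}ds\int_0^se^{-(s-u)|\eta+z_n|^2/2-u|\xi+\eta|^2/2}du+o(1).
$$
The main term is positive. On $E_1$ it is at least $e^{-1}/8$, and $P^n_\delta(E_1)\ge e^{-1}c^2$.

Outside $E_R$, one of two things happens. Either $|\eta+z_n|>R/2$, in which case $|I_n|\le\omega(R/2)$. Or $|\xi+\eta|>R/2$, and this set has $P^n_\delta$-measure at most $Ce^{-R^2/64}$, while $|I_n|\le1$ everywhere. Consequently,
$$
\liminf_n\ \inf_{1/4\le\delta\le1/2}\mathbf E[T_nU^n_\delta]\ge\frac{c^2}{2e^2}-C\omega(R/2)-Ce^{-R^2/64}.
$$
For large $R$ this contradicts (3.5). The proof of Theorem 1.4 is complete. $\square$

## 4. $L^2$ modulus of Riesz potentials and planar local time

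The measure $\nu_h=\nu_{\rho_h}$ has density
$$
v_h(\xi)=h^{d+2-\beta}w(\xi)u(h\xi),\qquad w=|\xi|^4q^2,\qquad u(x)=\frac{4\sin^2(x_1/2)}{(2\pi)^d}\,|x|^{\beta-d-2}.
$$
In particular,
$$
v_h(\xi)\le w(\xi)\min\big(h^2|\xi|^{\beta-d},\,|\xi|^{\beta-d-2}\big).\tag{4.1}
$$
For $\beta>-4$ this gives $\nu_h(\mathcal B(0,R))\le C_Rh^2$. We write $v_h(\xi)=h^{d+2-\beta}\tilde v_h(h\xi)$, so that $\tilde v_h=w(\cdot/h)\,u$ increases to $u$ as $h\downarrow0$.

### 4.1. Range of existence and the subcritical case

For $R\ge1$, the restriction of $|\xi|^{s-d}d\xi$ to $\mathcal A_R=\{R\le|\xi|<2R\}$ has energy $\mathcal E$ at most $C_sR^{2s-d}\int_{|z|\le4R}q(z)\,dz$. Summing over dyadic annuli by subadditivity, we get for $s<b$
$$
\mathcal E\big(|\xi|^{s-d}\mathbf 1_{\{|\xi|\ge R\}}d\xi\big)\le C_sR^{2(s-b)}\big(1+\mathbf 1_{\{d=2\}}\log R\big).\tag{4.2}
$$
With $s=\beta-2$, this and (4.1) show that $\mathcal N(\rho_h)<\infty$ for $-4<\beta<b+2$.

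If $\beta\le-4$, then $\nu_h(\mathcal B(0,1))=\infty$, so $\mathcal N(\rho_h)=\infty$ by Lemma 2.2.

Let $\beta\ge b+2$ and fix $h$. For large $R$ we have $\nu_h(\mathcal A_R)\ge cR^{\beta-2}$, and
$$
\mathcal E(\mathbf 1_{\mathcal A_R}\nu_h)\ge cR^{-2b}\,\nu_h(\mathcal A_R)^2\ge c'>0 .
$$
For $d\ge2$, the first inequality holds because $q(\xi+\eta)\ge cR^{-2}$ on $\mathcal A_R\times\mathcal A_R$. For $d=1$, cut $\mathcal A_R$ into $O(R)$ intervals of length at most $1$, pair each with its reflection, and use the Cauchy–Schwarz inequality. Summing over disjoint annuli gives $\mathcal N(\rho_h)=\infty$.

The assertions on existence in Theorem 1.1 now follow from Theorem 1.3.

*Proof of Theorem 1.1(i).* Let $\rho_0=(2\pi)^{-d}\xi_1^2|\xi|^{\beta-d}d\xi$. For $-4<\beta<b$, (4.2) with $s=\beta$ gives $0<\mathcal N(\rho_0)<\infty$. We have $h^{-2}\rho_h\le\rho_0$, and the densities converge pointwise. By dominated convergence, $\mathcal N(\rho_0-h^{-2}\rho_h)\to0$.

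Thus $h^{-2}X^h\to X(\rho_0)$ in $L^p(\Omega;\mathcal C)$ by (2.4). The limit is nonzero by (1.2). Brownian scaling and the homogeneity of $\rho_0$ give the index $1-\beta/2$. $\square$

### 4.2. Asymptotics of the variance

From now on $b\le\beta<b+2$. We set $u_*(x)=(2\pi)^{-d}x_1^2|x|^{-d-1}$.

**Proposition 4.1.** *As $h\to0$, we have $128\,\mathcal N(\rho_h)^2\sim\sigma^2a(h)^2$, where $\sigma^2\in(0,\infty)$ is as follows:*

| | $\beta=b$ | $b<\beta<b+2$ |
|---|---|---|
| $d=1$ | $64/\pi$ | $128\pi\int u^2$ |
| $d=2$ | $6/\pi^2$ | $256\pi\int u^2$ |
| $d\ge3$ | $256\,\Theta_\infty$ | $128\,I_0$ |

*Here*
$$
I_0=\iint\frac{(x^\circ\cdot y^\circ)^2u(x)u(y)}{|x+y|^2}\,dx\,dy,\qquad\Theta_\infty=\int_{S^{d-1}}\int_{|y|\le1}\frac{(\vartheta\cdot y^\circ)^2u_*(\vartheta)u_*(y)}{|\vartheta+y|^2}\,dy\,d\vartheta .
$$
*Moreover, $m_{\rho_h}/\mathcal N(\rho_h)^2$ converges vaguely to $dz/\pi$ if $d=1$, and to $0$ if $d\ge2$.*

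*Proof. Step 1: Dimension one.* Here $m_{\rho_h}$ has density
$$
v_h*v_h(z)=\|v_h\|_2^2-\tfrac12\|v_h-v_h(\cdot-z)\|_2^2 .
$$
If $\beta>1/2$, then $u\in L^2$ and $\tilde v_h\to u$ in $L^2$. Hence $\|v_h\|_2^2\sim h^{5-2\beta}\|u\|_2^2$. By continuity of translations in $L^2$, we also have $\|v_h-v_h(\cdot-z)\|_2=o(\|v_h\|_2)$ for each $z$.

If $\beta=1/2$, then $v_h=\frac2\pi\sin^2(h\xi/2)|\xi|^{3/2}q^2$. This gives
$$
\|v_h\|_2^2\sim\frac{h^4\log(1/h)}{2\pi^2},\qquad|v_h'|\le Ch^2|\xi|^{5/2}q^2 .
$$
Therefore $\|v_h-v_h(\cdot-z)\|_2\le C|z|h^2=o(\|v_h\|_2)$ again.

In both cases $v_h*v_h/\|v_h\|_2^2$ lies in $[0,1]$ and tends to $1$ pointwise. Since $\int q=\pi$, dominated convergence gives $\mathcal N(\rho_h)^2\sim\pi\|v_h\|_2^2$ and the stated vague limit.

*Step 2: The case $d\ge2$, $1<\beta<3$.* By scaling,
$$
\mathcal N(\rho_h)^2=h^{6-2\beta}\int\frac{\tilde m_h(z)}{h^2+|z|^2}\,dz,\qquad\tilde m_h(z)=\int\big(x^\circ\cdot(z-x)^\circ\big)^2\tilde v_h(x)\tilde v_h(z-x)\,dx .
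$$
If $d\ge3$, the integral increases to $I_0$. For $1<\beta<3$ we have $u\in L^{d/(d-1)}$. So $I_0<\infty$ by the Hardy–Littlewood–Sobolev inequality [9, Theorem 4.3], which bounds $\iint u(x)u(y)|x+y|^{-2}dx\,dy$ by $C\|u\|_{d/(d-1)}^2$.

If $d=2$, then $u\in L^2\cap L^p$ for some $p\in(1,2)$. Since $\tilde v_h\to u$ in $L^2$, the functions $\tilde m_h$ converge uniformly to a continuous function whose value at $0$ is $\|u\|_2^2$. The region $|z|\le1$ thus contributes $(2\pi\|u\|_2^2+o(1))\log(1/h)$.

The region $|z|>1$ contributes $O(1)$. Indeed, $\tilde m_h\le u*u$, which belongs to some $L^{p'}$ with $1<p'<\infty$ by Young's inequality, and Hölder's inequality applies.

*Step 3: The case $d\ge2$, $\beta=1$.* Fix a large $K$ and put $K'=1/(Kh)$. By (4.1) and (4.2) with $s=-1$, the restrictions of $\rho_h$ to $\{|\xi|<K\}$ and to $\{|\xi|>K'\}$ satisfy
$$
\mathcal N^2\le C_Kh^4\big(1+\mathbf 1_{\{d=2\}}\log(1/h)\big)=o(a(h)^2).
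$$
On $\{K\le|\xi|\le K'\}$ we have $(1-CK^{-2})h^2u_*\le v_h\le h^2u_*$. By monotonicity and subadditivity, it is enough to estimate
$$
\iint_{K\le|\xi|,|\eta|\le K'}(\xi^\circ\cdot\eta^\circ)^2q(\xi+\eta)u_*(\xi)u_*(\eta)\,d\xi\,d\eta=2\int_K^{K'}\Theta(R)\,\frac{dR}R
$$
and then to let $K\to\infty$. To obtain this identity, restrict to $|\eta|\le|\xi|$ and put $\xi=R\vartheta$, $\eta=Ry$. This gives
$$
\Theta(R)=\int_{S^{d-1}}\int_{K/R\le|y|\le1}\frac{(\vartheta\cdot y^\circ)^2u_*(\vartheta)u_*(y)}{R^{-2}+|\vartheta+y|^2}\,dy\,d\vartheta .
$$

For $d\ge3$, $\Theta(R)$ increases to $\Theta_\infty$. This limit is finite because the singularities $|y|^{1-d}$ and $|\vartheta+y|^{-2}$ are integrable and located at different points. Hence $\mathcal N(\rho_h)^2\sim2\Theta_\infty h^4\log(1/h)$.

For $d=2$, the only divergence is at $y=-\vartheta$, near which the domain is asymptotically a half-plane. Hence
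$$
\Theta(R)\sim\pi\log R\int_{S^1}u_*^2\,d\vartheta=\frac{3\log R}{64\pi^2},\qquad\mathcal N(\rho_h)^2\sim\frac{3}{64\pi^2}\,h^4\log^2(1/h).
$$

*Step 4: The vague limit for $d\ge2$.* If $|\xi+\eta|\le R$, then either both frequencies lie in $\mathcal B(0,R+1)$, or both have norm at least $1$. By the Cauchy–Schwarz inequality and (4.1),
$$
m_{\rho_h}(\mathcal B(0,R))\le C_R\Big(h^4+\int_{|\xi|\ge1}v_h^2\Big)\le C_R\Big(h^4+h^4\int_1^{1/h}x^{2\beta-d-1}dx+h^{d+4-2\beta}\Big).
$$
For $d=2$, this is $O(h^4\log(1/h))$ when $\beta=1$ and $O(h^{6-2\beta})$ when $\beta>1$. For $d\ge3$, it is $O(h^4)$ when $\beta=1$ and $O(h^4\log(1/h)+h^{7-2\beta})$ when $\beta>1$. In each case it is $o(a(h)^2)$. $\square$

### 4.3. Identification of the limits

*Proof of Theorem 1.1(ii).* By (4.1), and since $b\le\beta<d+2$ and $b<d$,
$$
\sup_z\nu_h(\mathcal B(z,1))\le C\big(h^2+h^{d+2-\beta}\big)=o(a(h)).
$$
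So the measures $\rho_h/\mathcal N(\rho_h)$ satisfy condition (a) of Theorem 1.4 along every sequence $h\to0$.

If $d\ge2$, then $m=0$ and $A_t=128\,t$. If $d=1$, then $m=dz/\pi$ and $\int q\,dm=1$, and Plancherel's formula gives
$$
A_t=\frac{32}\pi\int|\ell_t(z)|^2dz=64\int L_t(x)^2dx=128\,\alpha_t .
$$
Proposition 4.1 completes the proof. $\square$

*Proof of Theorem 1.2.* For $d=\beta=2$ we have $a(h)=h\sqrt{\log(1/h)}$. We use the two integrals
$$
\int_{\mathbb R}\frac{dy}{(x^2+y^2)^2}=\frac{\pi}{2|x|^3},\qquad\int_0^\infty\frac{\sin^4y}{y^3}\,dy=\log2 .
$$
They give
$$
\int_{\mathbb R^2}u^2=\frac1{\pi^4}\int_{\mathbb R^2}\frac{\sin^4(x_1/2)}{|x|^4}\,dx=\frac{\log2}{4\pi^3}.
$$
Thus $\sigma^2=64\log2/\pi^2$. $\square$

**Remark 4.2.** For $d=\beta=1$, Proposition 4.1 gives $\sigma^2=128/3$. The conditional variance of the limit is then $\frac{64}3\int L_t(x)^2dx$, in agreement with [4].

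## Appendix: An oscillation lemma

Let $\zeta$ and $J$ be as in (3.3), with $r\le1$. Set
$$
\Lambda(\xi,\eta;\xi',\eta')=(\eta^\circ\cdot\eta'^\circ)\int_0^r\mathbf E\big[\zeta_s(\xi)\zeta_s(\xi')e^{i(\eta+\eta')\cdot B^r_s}\big]ds,\qquad\omega(x)=\inf_{\epsilon>0}\big(2\sqrt\epsilon+e^{-\epsilon x^2/2}\big).
$$
The function $\omega$ is nonincreasing on $[0,\infty)$, is bounded by $1$, and vanishes at infinity.

**Lemma A.1.** *Let $s\le r$, $k\in\mathbb R^d$, and let $\xi,\eta,\xi',\eta'$ be nonzero.*

*(i) If $\Psi_s=\zeta_s(\xi)$ or $\Psi_s=\zeta_s(\xi)\zeta_s(\xi')$, then $|\mathbf E[\Psi_se^{ik\cdot B^r_s}]|\le\omega(|k|)$.*

*(ii) We have $|\Lambda(\xi,\eta;\xi',\eta')|\le\omega(|\eta+\eta'|)$, and*
$$
\mathbf E[J(\xi,\eta)J(\xi',\eta')]=\Lambda(\xi,\eta;\xi',\eta')+\Lambda(\eta,\xi;\xi',\eta')+\Lambda(\xi,\eta;\eta',\xi')+\Lambda(\eta,\xi;\eta',\xi').
$$

*(iii) The function $y(s)=\mathbf E[\zeta_s(\xi)\zeta_s(\xi')e^{ik\cdot B^r_s}]$ satisfies*
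$$
\Big|y(s)-(\xi^\circ\cdot\xi'^\circ)\int_0^se^{-(s-u)|k|^2/2-u|k+\xi+\xi'|^2/2}du\Big|\le|k|\big(\omega(|k+\xi|)+\omega(|k+\xi'|)\big).
$$

*Proof.* (i) The Itô isometry gives $\Psi_0=0$, $\|\Psi_s\|_1\le1$ and $\|\Psi_s-\Psi_u\|_1\le2|s-u|^{1/2}$. Replace $\Psi_s$ by $\Psi_{(s-\epsilon)^+}$, at a cost of at most $2\sqrt\epsilon$. If $s\le\epsilon$, the remaining term vanishes. Otherwise, the independent increment $B^r_s-B^r_{s-\epsilon}$ produces the factor $e^{-\epsilon|k|^2/2}$.

(ii) The bound follows from (i). By Itô's formula,
$$
J(\xi,\eta)=\int_0^r\big(\zeta_s(\xi)e^{i\eta\cdot B^r_s}\eta^\circ+\zeta_s(\eta)e^{i\xi\cdot B^r_s}\xi^\circ\big)\cdot dB^r_s ,
$$
and the identity is the Itô isometry.

(iii) Itô's formula for the triple product gives $y(0)=0$ and
$$
\begin{aligned}
y'(s)={}&-\tfrac12|k|^2y(s)+(\xi^\circ\cdot\xi'^\circ)e^{-s|k+\xi+\xi'|^2/2}\\
&+i(k\cdot\xi^\circ)\,\mathbf E\big[\zeta_s(\xi')e^{i(k+\xi)\cdot B^r_s}\big]+i(k\cdot\xi'^\circ)\,\mathbf E\big[\zeta_s(\xi)e^{i(k+\xi')\cdot B^r_s}\big].
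\end{aligned}
$$
Solve this linear equation and bound the last two terms by (i). $\square$
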